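# A square-root law for invariant causal prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariance across two environments can identify the $s$ causes of a response among $d$ covariates, but Gu, Fang, Xu, Guo and Fan showed that finding them is NP-hard. We determine how many environments are needed to find them efficiently. For independently drawn environments whose covariances fluctuate at scale $\tau$, the answer is $\min\{s,1/(s\tau^2)\}$, up to logarithmic factors. Above this threshold, a polynomial-time algorithm recovers the causes exactly. Below it, under the randomized Exponential Time Hypothesis, no subexponential-time algorithm improves on half the least-squares vector, even with infinite data. At the largest possible scale, $\tau\asymp d^{-1/2}$, the threshold is $\min\{s,d/s\}$. So about $\sqrt d$ environments always suffice and are sometimes necessary, while exhaustive search needs only a bounded number. We also show that learning a Gaussian causal graph is NP-hard under randomized reductions, even under strong faithfulness and without hidden variables.

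## 1. Introduction

### 1.1 Previous results

Peters, Bühlmann and Meinshausen [13] proposed finding the causes of a response $Y$ by searching for a set of covariates on which the regression of $Y$ is the same in every environment. Gu et al. [8] ask whether this can be done efficiently and, if not, under what additional conditions it can. The best previous answers we know of are the following.

* **Hardness.** With two environments, deciding whether a nontrivial invariant set exists is NP-hard. So is estimation to squared error $d^{-\epsilon}$, for every $\epsilon>0$; the case $\epsilon=0$ was left open [8]. Zhou et al. [21] prove hardness of a related subspace problem, assuming a black-box sparse-recovery primitive. Neither result says how many environments remove the barrier.
* **General interventions.** ICP [13] and EILLS [6] enumerate subsets. The mixed-integer method of [20] has no polynomial time bound. The identification theory of invariant risk minimization [1] uses order $d$ environments.
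* **Efficient algorithms.** Known guarantees need special structure. Examples are additive interventions [15, 19], a bounded-size invariant set containing each cause [8], or invariant features whose own distribution does not change [3].

We give upper and lower bounds on the number of environments that match up to logarithms.

### 1.2 The model

An *environment* $e$ is a centered Gaussian law of $(X,Y)\in\mathbb R^d\times\mathbb R$, where $d\ge2$. Write $\Sigma^e=\mathbb E_e XX^\top$ and $u^e=\mathbb E_eXY$. Let $\beta^{e,T}$ be the population least-squares vector supported on $T\subseteq[d]$.

The learner receives $E$ environments drawn independently from an unknown distribution $\Pi$, with $n$ samples from each.

Fix a constant $K\ge5$ and parameters $\tau,\gamma\in(0,1]$. We use the subexponential norm $\|\xi\|_{\psi_1}=\inf\{t:\mathbb Ee^{|\xi|/t}\le2\}$. The class $\mathcal C(d,s,\tau,\gamma)$ consists of all $\Pi$ satisfying the following conditions.

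* **(A1) Invariance.** There is a vector $\beta^*$ with support $S$, $|S|=s\ge1$, such that almost surely $(u^e-\Sigma^e\beta^*)_j=0$ for all $j\in S$.
* **(A2) Conditioning.** Almost surely, the eigenvalues of $\Sigma^e$ lie in $[1/K,K]$ and $\mathbb E_eY^2\le K$.
* **(A3) Diversity.** For every unit vector $v$, the variable $\xi_j=(\Sigma^ev)_j=\mathrm{Cov}_e(X_j,v^\top X)$ satisfies $\|\xi_j-\mathbb E\xi_j\|_{\psi_1}\le K\tau$ for all $j$, and $\mathrm{Var}\,\xi_j\ge\tau^2/K$ for $j\in S$.
* **(A4) Identification.** We have $|\beta_j^*|\ge\gamma$ on $S$. With probability at least $1/K$, two independent environments $e,f$ satisfy $\|\beta^{e,T}-\beta^{f,T}\|\ge\gamma$ simultaneously for all $T\ne S$ with $|T|=s$.

Condition (A1) is the model of [6, 8]. No condition requires the interventions to be additive or the entries of $\Sigma^e$ to be independent. Subject to (A2) and (A4), the covariances between $Y$ and the non-causes may vary arbitrarily.

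By (A2), $\|\beta^{e,T}\|\le K$ for every $T$, and in particular $\|\beta^*\|\le K$. Summing the variance bound in (A3) along one row of $\Sigma^e$ gives
$$d\tau^2\le K^3.\tag{1}$$
Thus $\tau\asymp d^{-1/2}$ is maximal diversity. For example, it is attained by $\Sigma^e=\Sigma+\tau W^e$, where $\Sigma$ is well conditioned and $W^e$ is a symmetric random sign matrix conditioned on $\|W^e\|\le3\sqrt d$.

### 1.3 Results

Constants $C,c>0$ depend only on $K$ unless stated otherwise. Define
$$E^*=\min\Big\{s,\ \frac1{s\tau^2}\Big\}.$$

Statistically the problem is easy. Exhaustive search finds $S$ from $C$ environments with $Cd/\gamma^2$ samples each (Lemma 4). Computationally, the number of environments needed is $E^*$, up to logarithms.

**Theorem 1 (algorithm).** Assume (A1)–(A3), let $0<\varepsilon<1/2$, and suppose that
$$E\ge CE^*\log^3(d/\varepsilon),\qquad n\ge C/(\tau\varepsilon)^2 .$$
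A polynomial-time algorithm outputs $d$ vectors such that, with probability at least $0.99$, one of them is within $\varepsilon$ of $\beta^*$. If (A4) also holds and $\varepsilon=\gamma/3$, it outputs exactly $S$ with probability at least $0.97$.

Once $S$ is found, least squares on $S$ coincides with the oracle estimator.

For the lower bound, let $\bar\Sigma=\mathbb E\Sigma^e$, let $\bar\beta=\bar\Sigma^{-1}\mathbb Eu^e$ be the pooled least-squares vector, and put
$$\mathrm{err}(\hat\beta)=\|\hat\beta-\beta^*\|_{\bar\Sigma}^2\big/\|\bar\beta\|_{\bar\Sigma}^2,\qquad \|v\|^2_{\bar\Sigma}=v^\top\bar\Sigma v .$$
By (A1), $\beta^{*\top}\bar\Sigma\bar\beta=\|\beta^*\|_{\bar\Sigma}^2$. Hence $\mathrm{err}(\bar\beta/2)=1/4$ on every instance. This benchmark uses only pooled associations.

The randomized Exponential Time Hypothesis (rETH) states that, for some $c>0$, no randomized algorithm solves $N$-variable 3SAT in time $O(2^{cN})$.

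**Theorem 2 (lower bound).** Assume rETH. For every $\eta\in(0,1/4)$ there is $c=c(\eta)>0$ with the following property. Let $d=d(s)$ and rational $\tau=\tau(s)$ be computable in time $\mathrm{poly}(s)$, with
$$d\ge14s,\qquad s^{-O(1)}\le\tau\le\frac1{60\sqrt d},\qquad\text{and put }\gamma=\frac{\tau}{4d^6}.$$
No randomized algorithm that runs in time $2^{cs}$ and uses
$$E\le cE^*/\log s$$
environments achieves $\mathrm{err}(\hat\beta)\le\frac14-\eta$ with probability $2/3$ for all large $s$ and all $\Pi\in\mathcal C(d,s,\tau,\gamma)$.

This holds even if the algorithm receives the exact covariance matrix of $(X,Y)$ in each environment. It still holds if the algorithm also receives two environments for which $S$ is the only nonempty invariant set.

**The square-root law.** Take $\tau=1/(60\lceil\sqrt d\rceil)$, $\gamma$ as above, and $s\asymp d^\alpha$ with $0<\alpha<1$. Under rETH, polynomial-time recovery needs exactly
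$$d^{\min\{\alpha,\,1-\alpha\}+o(1)}$$
environments. The hardest case is $s\asymp\sqrt d$. Beyond that point, having more causes makes the problem easier.

The construction yields two further results.

**Theorem 3 (two environments).** Fix $\eta\in(0,1/4)$. Suppose a polynomial-time algorithm takes the moments of two environments and, whenever a nonempty invariant set exists, achieves $\mathrm{err}\le\frac14-\eta$ relative to the regression vector of some such set. Then P = NP.

Here pooling is over the two environments. This replaces the error $d^{-\epsilon}$ of [8] by the optimal constant. We do not impose the additional separation promises in the appendix of [8].

A Gaussian law is *$\lambda$-strongly faithful* to a DAG if it is Markov to the DAG and every partial correlation not forced to vanish by d-separation has magnitude at least $\lambda$.

**Theorem 4 (faithfulness does not remove the barrier).** Suppose we are given the covariance matrix of a $p$-variate Gaussian law, with eigenvalues in $[1/2,2]$. The law is promised to be $cp^{-9}$-strongly faithful to a DAG on these $p$ variables. Deciding whether two given vertices are adjacent is NP-hard under randomized reductions. Under rETH it cannot be done in time $2^{o(p)}$.

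The classical hardness theorem for structure learning [4] uses distributions that are faithful to a DAG with *hidden* variables. We know of no earlier hardness result under faithfulness to a DAG on the observed variables.

### 1.4 Ideas and their sources

Each environment supplies $d$ linear equations $(\Sigma^e\beta)_j=u_j^e$. Those indexed by the unknown set $S$ are satisfied by $\beta^*$.

With about $s$ environments, one correct row suffices, by greedy sparse recovery in the style of [11]; compare also [14]. The bound $1/(s\tau^2)$ requires combining rows.

That task resembles regression from heterogeneous batches [5, 10], and we borrow clipping and subspace estimation from [10]. The guarantee there would require about $(d/s)^2$ environments even if the rows were independent. Our algorithm lets every row keep its own fit inside one common, growing subspace.

For the lower bound, a bounded $s\times s$ perturbation with entries $\pm\tau$ can have rank as small as $q\asymp\max\{1,s^2\tau^2\}$. Such an environment reveals only $q$ numbers about $\beta^*$. A reduction can afford to guess these numbers, as in complexity leveraging in cryptography, until the number of environments approaches $s/q\asymp E^*$.

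## 2. Proof of Theorem 1

We use Bernstein's inequality and standard Gaussian covariance bounds [18], together with two further facts.

**(F1)** For i.i.d. $d\times d$ random matrices $B_i$,
$$\mathbb E\Big\|\frac1N\sum_{i\le N}B_i-\mathbb EB_1\Big\|^2\le \frac{C\log(2d)}N\,\mathbb E\|B_1\|^2 .$$
This follows from symmetrization and the matrix Khintchine inequality [16].

**(F2)** Suppose $a\in\mathbb R^k$ satisfies $(\mathbb E\langle a,v\rangle^4)^{1/2}\le h\,\mathbb E\langle a,v\rangle^2$ for all $v$. For $N\ge C_hk$ independent copies, $N^{-1}\sum a_ia_i^\top\succeq\frac12\mathbb Eaa^\top$ except with probability $2e^{-c_hN}$ [12, Theorem 1.1].

### 2.1 Pairs of environments

From two fresh environments $e,f$, use the empirical moments to form
$$A=(\hat\Sigma^e-\hat\Sigma^f)/\tau,\qquad y=(\hat u^e-\hat u^f)/\tau .$$
Call $(A,y)$ a *pair*, and let $a_j$ be row $j$ of $A$. Different pairs are i.i.d. Put $\nu=1/(\tau\sqrt n)\le1$.

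**Lemma 1.** There is $L=L(K)\ge1$ such that:

1. $\|\langle a_j,v\rangle\|_{\psi_1}\le L\|v\|$ for all $j$ and $v$.
2. $\mathbb E\langle a_j,v\rangle^2\ge\|v\|^2/L$ for $j\in S$.
3. For $j\in S$, the noise $\zeta_j=y_j-\langle a_j,\beta^*\rangle$ satisfies $\|\zeta_j\|_{\psi_1}\le L\nu$.
4. $\mathbb E\|A\|^2\le L/\tau^2$.

*Proof.* Given $e$, the variable $((\hat\Sigma^e-\Sigma^e)v)_j$ is an average of $n$ independent centered variables of $\psi_1$-norm at most $C\|v\|$. By Bernstein's inequality, its $\psi_1$-norm is at most $C\|v\|/\sqrt n\le C\tau\|v\|$. Together with (A3), this gives part 1.

Part 2 follows from (A3) and Jensen's inequality, conditioning on $e,f$.

For $j\in S$, the variable $(\hat u^e-\hat\Sigma^e\beta^*)_j$ averages copies of $X_j(Y-\beta^{*\top}X)$. These are centered by (A1), so Bernstein's inequality gives part 3.

Finally, $\mathbb E\|\hat\Sigma^e\|^2\le C(1+d/n)^2$, and $d/n\le K^3$ by (1). This gives part 4. ∎

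### 2.2 A single correct row

In this subsection fix $j\in S$ and drop the subscript $j$. Fix a subspace $V$ of dimension at most $k$, where $k\ge1$, and put $\delta=\beta^*-P_V\beta^*$.

Let $b^\circ$ minimize $\mathbb E(y-\langle a,b\rangle)^2$ over $b\in V$, and put $r^\circ=y-\langle a,b^\circ\rangle$. The normal equations are
$$\mathbb E[r^\circ P_Va]=0.\tag{2}$$

**Lemma 2.** Suppose $\|\delta\|\le\rho$ and $\nu\le\rho$. Then $\|b^\circ-\beta^*\|\le C\rho$ and $\|r^\circ\|_{\psi_1}\le C\rho$. If $b$ is a least-squares fit over $V$ from $N$ fresh pairs, then for $0<\omega\le1$,
$$\mathbb P(\|b-b^\circ\|>\omega\rho)\le Ck/(\omega^2N).$$

*Proof.* Comparing $b^\circ$ with $P_V\beta^*$ gives $\mathbb E(r^\circ)^2\le C\rho^2$. Since $r^\circ=\langle a,\beta^*-b^\circ\rangle+\zeta$, Lemma 1 yields the first two bounds.

For the last bound we may assume $N\ge Ck$. By (F2), the empirical second-moment matrix $\hat H$ of $P_Va$ is at least $I/(2L)$ on $V$, except with probability $2e^{-cN}\le C/N$. In that case
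$$b-b^\circ=\hat H^{-1}\,\frac1N\sum_i r_i^\circ P_Va_i ,$$
where $i$ indexes the pairs. By (2), Cauchy–Schwarz and the fourth-moment bounds, the average on the right has expected squared norm at most $Ck\rho^2/N$. Apply Markov's inequality. ∎

Let $\phi_R(x)=\max\{-R,\min\{x,R\}\}$ and $c_1=1/(8L)$. The next lemma shows that the clipped residual points toward the part of $\beta^*$ that $V$ misses.

**Lemma 3.** There are constants $\omega\in(0,1]$ and $R\ge1$ with the following property. Suppose $\rho/2\le\|\delta\|\le\rho$ and $\nu\le\omega\rho$, and let $b$ be fixed with $\|b-b^\circ\|\le\omega\rho$. Then
$$\mu=\mathbb E\Big[\phi_R\Big(\frac{y-\langle a,b\rangle}\rho\Big)a\Big]\quad\text{satisfies}\quad\langle\mu,\delta\rangle\ge c_1\rho .$$

*Proof.* Put $v=\beta^*-b^\circ$. Then $v-\delta\in V$ and $\rho/2\le\|v\|\le C\rho$. By (2) and Lemma 1,
$$\mathbb E[r^\circ\langle a,\delta\rangle]=\mathbb E[r^\circ\langle a,v\rangle]=\mathbb E\langle a,v\rangle^2+\mathbb E[\zeta\langle a,v\rangle]\ge\frac{\rho^2}{4L}-C\omega\rho^2 .$$
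Replacing $r^\circ$ by $r=y-\langle a,b\rangle$ changes the left side by at most $C\omega\rho^2$.

Since $|x-\phi_R(x)|\le x^2/R$ and $\|r\|_{\psi_1}\le C\rho$, clipping changes $\mathbb E[(r/\rho)\langle a,\delta\rangle]$ by at most $C\rho/R$. Therefore
$$\langle\mu,\delta\rangle\ge\rho\Big(\frac1{4L}-C\omega-\frac CR\Big).$$
Choose $\omega$ small and $R$ large. ∎

### 2.3 The algorithm

Put
$$B=RL,\qquad \vartheta=\sqrt{1-c_1^2/(4B^2)}\in[\tfrac12,1),\qquad\rho_t=K\vartheta^t .$$
There are two modes.

* If $E^*=s$, use *coordinate mode*, with $m=\min\{d,\lceil(8B/c_1)^2s\rceil\}$.
* Otherwise use *spectral mode*, with $m=\min\{d,\lceil(8B/c_1)^2d/s\rceil\}$.

By (1), $E^*\ge K^{-3}$, and $m\le CE^*$ in both modes.

Start with $V_j=\{0\}$ for every $j\in[d]$. For $t=0,\dots,t_*-1$, perform the following steps.

1. **Fit.** Using $N$ fresh pairs, let $b_j$ be a least-squares fit of $y_j$ on $a_j$ over $V_j$, for every $j$.
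2. **Correlate.** Using $N$ more fresh pairs, form the matrix $M$ whose row $M_j$ is the average of $\phi_R\big((y_j-\langle a_j,b_j\rangle)/\rho_t\big)a_j$.
3. **Enlarge.** In coordinate mode, add to $V_j$ the $m$ coordinate directions on which $M_j$ is largest in magnitude. In spectral mode, add the top $m$ right singular vectors of $M$ to every $V_j$.

Finally, repeat step 1 once more and output $b_1,\dots,b_d$.

### 2.4 Analysis

Fix $j_0\in S$ and write $V=V_{j_0}$. In spectral mode every $V_j$ equals $V$. We show that, with high probability, $\mathrm{dist}(\beta^*,V)\le\rho_t$ after $t$ rounds. This is true for $t=0$. Assume throughout that $\nu\le\omega\rho_{t_*}$.

Condition on the past at the start of round $t$. Write $\rho=\rho_t$ and $\delta=\beta^*-P_V\beta^*$, and suppose $\|\delta\|\le\rho$. If $\|\delta\|<\rho/2$, there is nothing to prove, since $V$ only grows. The case $m=d$ is also immediate. So assume $\|\delta\|\ge\rho/2$ and $m<d$.

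Let $\mu$ be the conditional mean of $M$ given the fits, with rows $\mu_j$. By clipping and Lemma 1(1),
$$\|\mu_j\|\le B\quad\text{for every }j\in[d],\text{ including non-causes.}\tag{3}$$

Call $j\in S$ *good* if $V_j=V$ and $\|b_j-b_j^\circ\|\le\omega\rho$. Let $U$ be the subspace added to $V$, and let $P_U^\perp=I-P_U$. It suffices to find a good $j$ with
$$|\langle\mu_j,P_U^\perp\delta\rangle|\le c_1\rho/2.\tag{4}$$
Indeed, Lemma 3 and (3) then give $\|P_U\delta\|\ge c_1\rho/(2B)$. Since $P_V\beta^*+P_U\delta\in V+U$,
$$\mathrm{dist}(\beta^*,V+U)^2\le\|\delta\|^2-\|P_U\delta\|^2\le\vartheta^2\rho^2=\rho_{t+1}^2 .$$

**Coordinate mode.** Take $j=j_0$. By Lemma 2, it is good except with probability $Ct_*m/N$.

Put $\lambda=c_1/(16\sqrt s)$. By Bernstein's inequality, $\|M_j-\mu_j\|_\infty\le\lambda$ except with probability $2de^{-cN/s}$.

By (3), the $(m+1)$-th largest entry of $\mu_j$ in magnitude is at most $B/\sqrt m$. Hence every coordinate $i$ not selected in this round satisfies
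$$|\mu_{ji}|\le B/\sqrt m+2\lambda\le c_1/(4\sqrt s).$$
Both $V$ and $U$ are coordinate subspaces. So $P_U^\perp\delta$ is supported on unselected coordinates of $S$, and its $\ell_1$-norm is at most $\sqrt s\,\rho$. This proves (4).

**Spectral mode.** By Lemma 2 and Markov's inequality, at least $s/2$ indices are good, except with probability $Ct_*m/N$.

Given the fits, $M$ is an average of i.i.d. matrices $DA$, where $D$ is diagonal and $\|D\|\le R$. Put $\lambda=c_1\sqrt s/16$. By (F1) and Lemma 1(4),
$$\mathbb P(\|M-\mu\|>\lambda)\le\frac{C\log(2d)}{s\tau^2N}=\frac{CE^*\log(2d)}N .$$
By (3), $\|\mu\|_F\le B\sqrt d$, so $\sigma_{m+1}(\mu)\le B\sqrt{d/m}$. When $\|M-\mu\|\le\lambda$, Weyl's inequality gives
$$\|\mu P_U^\perp\|\le\sigma_{m+1}(M)+\lambda\le B\sqrt{d/m}+2\lambda\le c_1\sqrt s/4 .$$
Therefore
$$\sum_j\langle\mu_j,P_U^\perp\delta\rangle^2\le c_1^2s\rho^2/16 .$$
Among the good indices, of which there are at least $s/2$, one must satisfy (4).

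**Choice of parameters.** If all rounds succeed, Lemma 2 shows that the final fit satisfies $\|b_{j_0}-\beta^*\|\le C_*\rho_{t_*}$ for a constant $C_*\ge1$, except with probability $Ct_*m/N$.

Let $t_*$ be least with $C_*\rho_{t_*}\le\varepsilon$, and put $\ell=\log(d/\varepsilon)$. Then $t_*\le C\ell$ and $\rho_{t_*}\ge c\varepsilon$. So the hypothesis on $n$ gives $\nu\le\omega\rho_{t_*}$.

Take $N=\lceil C'E^*\ell^2\rceil$ with $C'$ large. The failure probabilities then sum to at most $0.01$. The algorithm uses $2N(2t_*+1)\le CE^*\ell^3$ environments. This proves the first assertion of Theorem 1.

### 2.5 Selecting the causes

**Lemma 4.** Assume (A1), (A2) and (A4). From $C$ environments with $n\ge Cd/\gamma^2$, one can build a polynomial-time test that, with probability at least $0.98$, accepts $S$ and rejects every other set of size $s$.

*Proof.* Draw $\lceil5K\rceil$ pairs of environments. Except with probability $e^{-5}<0.01$, one pair has the property in (A4).

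With probability at least $0.99$, all these environments satisfy $\|\hat\Sigma^e-\Sigma^e\|+\|\hat u^e-u^e\|\le c\gamma$. On the coordinates in $T$,
$$\hat\beta^{e,T}-\beta^{e,T}=(\hat\Sigma^e_{TT})^{-1}\big[(\hat u^e-u^e)-(\hat\Sigma^e-\Sigma^e)\beta^{e,T}\big]_T .$$
For small $c$, this has norm at most $\gamma/5$ for every $T$.

Accept $T$ if $\|\hat\beta^{e,T}-\hat\beta^{f,T}\|<\gamma/2$ in every pair. For $S$, all these differences are at most $2\gamma/5$. For any other $T$ of size $s$, one of them is at least $3\gamma/5$. ∎

If $\|b_j-\beta^*\|\le\gamma/3$, the $s$ largest coordinates of $b_j$ in magnitude form $S$. Apply Lemma 4 to the $d$ candidate sets obtained in this way. Its sample requirement follows from $n\ge C/(\tau\gamma)^2$ and (1). This completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 2

Notation introduced in Section 2 is not used again.

### 3.1 Two reference environments

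As in [8], an identity covariance in one environment turns regression vectors into weighted indicator vectors.

Let $G$ be the adjacency matrix of a graph on $[d]$. Take $1\le s\le d$, $0<\tau\le1/2$, and weights $w\in[d^{-2},1]^d$. Put $W=\mathrm{diag}(w)$ and $\kappa=\tau d^{-5}$. Define
$$\Sigma^0=I,\qquad u^0=w,$$
$$\Sigma^1=I+\kappa W^{-1}\Big(G-\frac{\mathbf 1\mathbf 1^\top}{2d}\Big)W^{-1},\qquad u^1=w-\frac{\kappa s}{2d}W^{-1}\mathbf 1 .$$
Then $\|\Sigma^1-I\|\le\tau$, $\|u^1-w\|\le\tau$, and $\beta^{0,T}=W\mathbf 1_T$.

**Lemma 5.** If $T$ is an independent set of size $s$, then $\beta^{1,T}=\beta^{0,T}$. For every other nonempty $T$,
$$\|\beta^{1,T}-\beta^{0,T}\|\ge\tau/(4d^6).$$

*Proof.* For $j\in T$, let $\deg_T(j)$ be its number of neighbors in $T$. Then
$$\big(\Sigma^1(\beta^{0,T}-\beta^{1,T})\big)_j=(\Sigma^1W\mathbf 1_T-u^1)_j=\frac\kappa{w_j}\Big(\deg_T(j)+\frac{s-|T|}{2d}\Big).$$
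The last bracket vanishes exactly when $\deg_T(j)=0$ and $|T|=s$. Otherwise its magnitude is at least $1/(2d)$. Now use $w_j\le1$ and $\|\Sigma^1\|\le2$. ∎

### 3.2 Encoding a formula

Fix integers $t,C_0\ge1$. Let $\varphi$ be a 3-CNF with $N$ variables and at most $C_0N$ clauses, where $t$ divides $N$. Split the variables into blocks of size $t$. For $\alpha,y\in\{0,1\}^t$, write $\chi_\alpha(y)=(-1)^{\alpha\cdot y}$.

Build a graph whose vertices are divided into the following parts.

* Each block has a part with one vertex for each of its $2^t$ assignments.
* Each clause has a part with one vertex for each satisfying assignment of its variables.
* Each block $B$ and each $\alpha\in\{0,1\}^t$ have a *parity part* with two vertices $(B,\alpha,\pm)$. They represent the possible values of $\chi_\alpha$ on that block. There are $p=2^tN/t$ parity parts.
* Singleton parts bring the total number of parts to $s=(C_0+2^t+1)N$.

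Join any two vertices in the same part. Also join each block vertex to every clause or parity vertex that contradicts it.

An independent set of size $s$ picks one vertex from each part, so these sets correspond bijectively to the satisfying assignments of $\varphi$. The graph has at most $7s$ vertices. Pad it to $d$ vertices by appending vertices adjacent to all others.

Put $h=1/\lceil\sqrt p\,\rceil$. Give parity vertices weight $h$ and all other vertices weight $h/d$.

Suppose $\varphi$ has exactly one satisfying assignment $x$. Let $S$ be the corresponding independent set and put $\beta^*=W\mathbf 1_S$. As $N\to\infty$,
$$ph^2\to1,\qquad\|\beta^*\|^2\to1,\qquad\|w-\beta^*\|^2\to1,\qquad\|w\|^2\to2.\tag{5}$$

### 3.3 Diverse environments that reveal little

Let $m$ be the least power of two with $m\ge7s$. Then $S\subseteq[m]$ and $m<14s\le d$.

Let $q$ be the least power of two with $q\ge\max\{1,400m^2\tau^2\}$. Since $\tau^2\le1/(3600d)$, we have $q\le m$. Also
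$$q\le C\max\{1,s^2\tau^2\}=Cs/E^*.\tag{6}$$
Split $[m]$ into $q$ equal groups $I_1,\dots,I_q$.

For a power of two $k$, let $H_k$ be the Sylvester–Hadamard matrix. It is a symmetric sign matrix of norm $\sqrt k$. Define a symmetric $d\times d$ sign matrix $H$ in two steps.

1. Take the leading $d\times d$ submatrix of $H_k$, where $d\le k<2d$.
2. Replace its leading $m\times m$ block, which is $H_m$, by setting $H_{ij}=(H_q)_{gg'}$ for $i\in I_g$ and $j\in I_{g'}$.

The new block has norm $m/\sqrt q$. Therefore
$$\tau\|H\|\le\tau\big(\sqrt{2d}+\sqrt m+m/\sqrt q\big)\le\tfrac1{20}+\tfrac1{20}=\tfrac1{10}.$$

To draw a *perturbed environment*, take independent uniform signs $\sigma_0,\dots,\sigma_d$ and set
$$\Delta_{ij}=\tau\sigma_0\sigma_i\sigma_jH_{ij},\qquad\Sigma=I+\Delta,\qquad u_j=\begin{cases}w_j+(\Delta\beta^*)_j,&j\le m,\\ w_j,&j>m.\end{cases}$$
We always have $\|\Delta\|\le1/10$.

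Every row of $\Delta$ is exactly uniform on $\{\pm\tau\}^d$. Indeed, $\sigma_0$ determines the diagonal entry of row $j$. Given $\sigma_0$ and $\sigma_j$, the other entries are independent and uniform.

Let $\Pi$ choose environment $0$, environment $1$, or a fresh perturbed environment, each with probability $1/3$. In every environment set
$$\mathbb EY^2=\beta^{*\top}\Sigma\beta^*+3 .$$

**Lemma 6.** For large $N$, these moments define Gaussian laws, and $\Pi\in\mathcal C(d,s,\tau,\gamma)$.

*Proof.* In each environment, $g=u-\Sigma\beta^*$ vanishes on $S$. This follows from Lemma 5 for the reference environments and from $S\subseteq[m]$ for the perturbed ones. So (A1) holds.

By (5), $\|g\|\le1.3$. Since $\Sigma\succeq0.9I$, we get $g^\top\Sigma^{-1}g<3$. Hence there is a Gaussian pair $(X,\epsilon)$ with $\mathrm{Cov}\,X=\Sigma$, $\mathrm{Cov}(X,\epsilon)=g$ and $\mathrm{Var}\,\epsilon=3$. The response $Y=\beta^{*\top}X+\epsilon$ has the specified moments, and (A2) holds with $K=5$.

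For a unit vector $v$, the variable $(\Sigma v)_j-v_j$ is, in the three cases, zero, a constant of magnitude at most $\tau$, or $\tau$ times a Rademacher sum of variance one. Its $\psi_1$-norm is at most $2\tau$, and at most $3\tau$ after centering. Its variance is at least $\tau^2/3$. This gives (A3).

Two draws are the two reference environments with probability $2/9$. Lemma 5 and $w_j\ge d^{-2}$ then give (A4). ∎

In these instances the whole conditional law of $Y$ given $X_S$ is invariant, as in [13].

**Lemma 7.** Given $\varphi$ and the types and signs of $E$ environments, one can list $(9s^2)^{qE}$ candidate sequences of covariance matrices, one of which is correct. This takes polynomial time per candidate and does not require knowing $x$.

*Proof.* The reference environments are computable from $\varphi$. Their response variances use only
$$\|\beta^*\|^2=ph^2+(s-p)h^2/d^2,\qquad\beta^{*\top}\Sigma^1\beta^*=\|\beta^*\|^2-\kappa s^2/(2d).$$

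For a perturbed environment, put $z_g=\sum_{i\in I_g}\sigma_i\beta_i^*$ for $g\in[q]$. Then
$$(\Delta\beta^*)_j=\tau\sigma_0\sigma_j(H_qz)_g\quad(j\in I_g),\qquad\beta^{*\top}\Delta\beta^*=\tau\sigma_0\,z^\top H_qz .$$
So $z$ determines all remaining moments.

Each $z_g$ has the form $hi+(h/d)i'$ with integers $|i|,|i'|\le s$. It therefore has at most $9s^2$ possible values. ∎

By (6), if $E\le cE^*/\log s$, the list has at most $2^{C_1cs}$ entries, for an absolute constant $C_1\ge1$.

### 3.4 Decoding an estimate

**Lemma 8.** From any $\hat\beta$ one can compute, for each block $B$, a list of at most $1/\eta$ assignments to that block. If $\mathrm{err}(\hat\beta)\le\frac14-\eta$ and $N$ is large, then at least a $2\eta$ fraction of the lists contain the true assignment $x_B$.

*Proof.* Define
$$f_B(\alpha)=\frac{\hat\beta_{(B,\alpha,+)}-\hat\beta_{(B,\alpha,-)}}h,\qquad D_B(y)=2^{-t}\sum_\alpha\big(f_B(\alpha)-\chi_\alpha(y)\big)^2 .$$
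List those $y$ with $D_B(y)\le1-\eta$.

The size bound is the usual one for the Hadamard code [7]. Use the uniform measure on $\alpha$, and let $\hat f_B$ denote the Fourier coefficients. Then $D_B(y)=\|f_B\|^2-2\hat f_B(y)+1$. If $y$ is listed, then $f_B\ne0$ and
$$2\hat f_B(y)\ge\eta+\|f_B\|^2\ge2\sqrt\eta\,\|f_B\| .$$
By Parseval's identity, at most $1/\eta$ assignments are listed.

Next, $\|\bar\Sigma-I\|\le\tau$ and $\|\bar\beta-w\|=O(\tau)$, since the perturbation $\Delta$ has mean zero. By (5), the error bound implies
$$\|\hat\beta-\beta^*\|^2\le\big(\tfrac14-\eta+o(1)\big)\,2ph^2 .$$
Using $(a-b)^2\le2a^2+2b^2$ on each parity part, the average of $D_B(x_B)$ over the blocks is at most
$$\frac{2\|\hat\beta-\beta^*\|^2}{ph^2}\le1-3\eta .$$
By Markov's inequality, the fraction of blocks with $D_B(x_B)>1-\eta$ is at most $(1-3\eta)/(1-\eta)\le1-2\eta$. ∎

### 3.5 The reduction

Let $\delta$ be the infimum of the numbers $a$ for which some randomized $O(2^{aN})$-time algorithm finds, with probability at least $2/3$, the solution of every uniquely satisfiable $N$-variable 3-CNF. We use two known results.

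* Under rETH, $\delta>0$ [2].
* For every $\theta>0$ there is $C_0$ such that any 3-CNF can be written, in time $2^{\theta N}\mathrm{poly}(N)$, as a disjunction of at most $2^{\theta N}$ 3-CNFs on the same variables, each with at most $C_0N$ clauses. This is the sparsification lemma [9].

Set $\theta=\eta\delta/4$ and take the corresponding $C_0$. Choose $t$ with $(1+1/\eta)^{1/t}\le2^\theta$. Then choose $c>0$ with
$$C_1c\,(C_0+2^t+1)\le\theta .$$

Suppose an algorithm $\mathcal A$ contradicts Theorem 2 for this $c$. Take a uniquely satisfiable formula. By adding fewer than $t$ forced variables, we may assume that $t$ divides $N$. Proceed as follows, stopping every subroutine at its time bound.

1. Sparsify the formula. For each resulting formula, build the graph and weights of Section 3.2.
2. Draw the types and signs of $E$ environments. Run $\mathcal A$ on every candidate from Lemma 7, together with the two reference environments.
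3. For each output, compute the lists of Lemma 8. Enumerate all partial assignments that, on each block, either choose a listed assignment or leave the block free.
4. For each partial assignment that fixes at least $2\eta N$ variables, run a solver with exponent $\delta+\theta$ on the remaining formula. Return any assignment that satisfies the original formula.

**Correctness.** Some formula in step 1 has exactly the original solution. For that formula, the correct candidate in step 2 is distributed exactly as $E$ independent draws from $\Pi$. So $\mathcal A$ succeeds on it with probability at least $2/3$.

In that event, step 3 includes a correct partial assignment of at least $2\eta N$ variables. The remaining formula is uniquely satisfiable, so step 4 solves it with probability at least $2/3$. Three repetitions raise the overall success probability above $2/3$.

**Running time.** Each of steps 1, 2 and 3 branches at most $2^{\theta N}$ ways. Each call to $\mathcal A$ takes time $2^{cs}\le2^{\theta N}$. Up to polynomial factors, the total time is $2^{aN}$, where
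$$a=3\theta+(\delta+\theta)(1-2\eta)\le\delta-2\eta\delta+4\theta=\delta-\eta\delta .$$
This contradicts the definition of $\delta$, and proves Theorem 2. ∎

## 4. Proofs of Theorems 3 and 4

Both proofs use the graph of Section 3.2 with $t=1$. That construction applies to any 3-CNF: omit the singleton parts and let $s$ be the number of parts. The graph then has size linear in the number of variables plus clauses. Its independent sets of size $s$ correspond bijectively to the satisfying assignments.

**Proof of Theorem 3.** Pad the graph so that $d$ is large, and use the two environments of Lemma 5 with $\tau=1/d$. Choose one variable. Give weight $1$ to the two vertices of its block part, say vertices $1$ and $2$. Give weight $1/d$ to all other vertices.

Every nonzero invariant vector is within $d^{-1/2}$ of the basis vector $\mathbf e_1$ or $\mathbf e_2$, according to the value of the chosen variable. Also $\bar\Sigma=I+o(1)$ in operator norm, and $\|\bar\beta\|^2=2+o(1)$.

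Suppose the formula is satisfiable. For large $d$, the algorithm's output satisfies $\|\hat\beta-\mathbf e_i\|^2\le\frac12-\eta$ for an index $i\in\{1,2\}$ used by some solution. Since $\|\mathbf e_1-\mathbf e_2\|=\sqrt2$, the output is closer to $\mathbf e_i$ than to the other basis vector.

We thus learn a value of the chosen variable that extends to a solution. Fix it, repeat for the remaining variables, and check the final assignment. This decides 3SAT in polynomial time. ∎

**Proof of Theorem 4.** Start from a formula with at most one solution. Let $G$ be its graph, on $d\ge2$ vertices, and put $\lambda=1/(100d^3)$. Define a centered Gaussian vector $(Z,Y,X_1,\dots,X_d)$ by
$$\mathrm{Cov}\,X=I+\lambda G+\lambda\mathbf 1\mathbf 1^\top,\qquad\mathrm{Cov}(X_j,Z)=\mathrm{Cov}(X_j,Y)=\lambda,$$
$$\mathrm{Var}\,Z=\mathrm{Var}\,Y=1,\qquad\mathrm{Cov}(Z,Y)=\frac{\lambda^2s}{1+\lambda s}.$$
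Every entry of the covariance matrix is within $2\lambda$ of the identity. So its eigenvalues lie in $[1/2,2]$.

Every pair other than $\{Z,Y\}$ has covariance at least $\lambda$. Conditioning on any set changes this by at most $2d(2\lambda)^2\le\lambda/2$. So these pairs are never conditionally independent.

For $T\subseteq[d]$, put $g(T)=\mathbf 1^\top(I+\lambda G_{TT})^{-1}\mathbf 1$, with $g(\emptyset)=0$. The Sherman–Morrison formula gives
$$\mathrm{Cov}(Z,Y\mid X_T)=\frac{\lambda^2\,(s-g(T))}{(1+\lambda s)(1+\lambda g(T))}.$$
The denominator lies in $[1,2]$. If $T$ spans $e(T)$ edges, the Neumann series gives
$$g(T)=|T|-2\lambda e(T)+r,\qquad|r|\le2\lambda^2d^3=\lambda/50,$$
with $r=0$ when $e(T)=0$.

Thus $g(T)=s$ if $T$ is an independent set of size $s$. In every other case $|g(T)-s|\ge\lambda$. Conditional variances are at most $2$, so every nonzero partial correlation has magnitude at least $\lambda^3/4$.

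If the formula is unsatisfiable, no partial correlation vanishes. The law is then strongly faithful to a complete DAG.

If the formula has a unique solution, with independent set $S$, the only vanishing partial correlation is that of $Z$ and $Y$ given $X_S$. Take the complete DAG in the order $(Z,X_S,Y,X_{S^c})$ and delete the edge $Z\to Y$. The law is Markov to this DAG, because $Y$ is independent of $Z$ given $X_S$. The set $X_S$ d-separates $Z$ from $Y$, and every other partial correlation has magnitude at least $\lambda^3/4$. So the law is strongly faithful to this DAG.

Hence $Z$ and $Y$ are nonadjacent exactly when the formula is satisfiable. NP-hardness under randomized reductions follows from Valiant and Vazirani [17]. After sparsification $p=d+2=O(N)$, so the exponential lower bound follows from [2, 9]. ∎

## 5. Scope

The bounds in Theorems 1 and 2 differ by a factor $O(\log^4 d)$ when $\gamma$ is inverse polynomial. The algorithm takes $s,\tau,K$ and the target accuracy as inputs.

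Condition (A3) describes environments that perturb all directions comparably. It does not cover interventions that affect only a few directions.

The lower bound is worst-case over $\Pi$, with environments drawn at random from $\Pi$. Whether the same threshold holds for the particular law with independent Wigner perturbations remains open. Theorem 4 uses dense graphs, so it is consistent with polynomial-time algorithms for graphs of bounded degree.
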